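\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\hypersetup{urlcolor=blue, citecolor=blue}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\pa}{\partial}
\newcommand{\pt}{\partial_t}
\newcommand{\ep}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cd}{\,\cdot\,}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\mm}{\mathfrak{m}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[A short proof of the Strauss conjecture]
{A short proof of the Strauss conjecture on asymptotically flat space-times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Metcalfe and Wang proved small data global existence above the Strauss
exponent, in three and four space dimensions, on asymptotically flat
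space-times that satisfy a localized energy estimate. We give an
elementary proof of their theorem, with the same hypotheses, the same
class of data, and the same bound on the solution. Apart from the
assumed estimate, the only global information about the wave equation
that we use is the classical Morawetz estimate, whose proof is
included. The microlocal estimates of Metcalfe and Tataru and their
function spaces are not needed.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a simpler proof of the global existence theorem of
Metcalfe and Wang \cite{MW} for the problem
\begin{equation}\label{main.eq}
\begin{cases}
Pu:=\pa_\alpha g^{\alpha\beta}\pa_\beta u+b^\alpha\pa_\alpha u+cu=F_p(u),
\quad (t,x)\in M,\\
u(0,\cd)=u_0,\quad \pt u(0,\cd)=u_1.
\end{cases}
\end{equation}
The nonlinearity is a $C^2$ function, such as $\pm|u|^p$, with
\begin{equation}\label{Fp}
\sum_{0\le j\le 2}|u|^j|\pa_u^jF_p(u)|\les |u|^p\quad\text{for } |u|\ll1 .
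\end{equation}
Repeated Greek indices are summed from $0$ to $n$, with $x^0=t$, and
repeated Latin indices from $1$ to $n$.

The space-time is $M=\R_+\times\Sigma$. Here $\Sigma$ is $\R^n$ or an
exterior domain $\R^n\setminus\mathcal K$, connected and with smooth
boundary, where $\mathcal K\subset\{|x|<R_0\}$. The matrix
$g^{\alpha\beta}$ is the inverse of a Lorentzian metric
$g_{\alpha\beta}\in C^3(M)$. Spatial decay is measured, for a norm $A$, by
\[
\|u\|_{\ell^a_qA}=\Bigl\|\,2^{ja}\bigl\|\mathbf 1_{\{2^j\le\jx<2^{j+1}\}}u\bigr\|_A
\Bigr\|_{\ell^q_{j\ge0}} .
\]
We work under the two hypotheses of \cite{MW}.

{\bf Hypothesis 1: Asymptotic flatness.}
With $m=\operatorname{diag}(-1,1,\dots,1)$,
\begin{equation}\tag{H1}\label{H1}
g=m+g_0(t,r)+g_1(t,x).
\end{equation}
The long range part is radial, meaning that in polar coordinates
$x=r\omega$
\[
m+g_0=\tilde g_{00}\,dt^2+2\tilde g_{01}\,dt\,dr+\tilde g_{11}\,dr^2
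+\tilde g_{22}\,r^2d\omega^2
\]
with coefficients that depend only on $(t,r)$. The decay conditions are
\begin{gather}
\tag{H1.1}\label{H1.1}
\|\pa^\mu g_{i,\alpha\beta}\|_{\ell_1^{i+|\mu|}L^\infty_{t,x}}<\infty,
\qquad i=0,1,\quad|\mu|\le3,\\
\tag{H1.2}\label{H1.2}
\|\pa^\mu b\|_{\ell_1^{1+|\mu|}L^\infty_{t,x}}
+\|\pa^\mu c\|_{\ell_1^{2+|\mu|}L^\infty_{t,x}}<\infty,\qquad|\mu|\le2 .
\end{gather}

{\bf Hypothesis 2: Localized energy.}
For some $R_1>R_0$ and a smooth cutoff $\chi$, supported in
$\{r\le R_1\}$ and equal to $1$ on $\{r\le R_1/2\}$, solutions of $Pu=F$
obey
\begin{multline}\tag{H2}\label{H2}
\|\pa\pa^\mu u\|_{L^\infty_tL^2_x}
+\|(1-\chi)\pa\pa^\mu u\|_{\ell_\infty^{-1/2}L^2_{t,x}}
+\|\pa^\mu u\|_{\ell_\infty^{-3/2}L^2_{t,x}}\\
\les\|u(0)\|_{H^{|\mu|+1}}+\|\pt u(0)\|_{H^{|\mu|}}
+\sum_{|\nu|\le|\mu|}\|\pa^\nu F\|_{L^1_tL^2_x},\qquad|\mu|\le2 .
\end{multline}
As in \cite{MW}, it is understood that the linear problem can be solved
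in the corresponding class, $\pa^\mu u\in C_tL^2_x$ for $|\mu|\le3$. If
$\pa\mathcal K$ carries a boundary condition, then it is imposed
throughout and the data are taken to be compatible with it.

We shall prove the following result. Its quantitative form is
Theorem~\ref{thm-main}.

\begin{thm}[Metcalfe--Wang]\label{thm-intro}
Suppose that $n\in\{3,4\}$ and that \eqref{H1}, \eqref{H1.1},
\eqref{H1.2}, \eqref{H2} hold. Let $p_c$ be the positive root of
\[(n-1)p_c^2-(n+1)p_c-2=0.\]
If $p>p_c$, then all sufficiently small, regular and decaying data
give rise to a global solution of \eqref{main.eq}.
\end{thm}

On Minkowski space the exponent $p_c$ was found by John \cite{John} for
$n=3$ and conjectured in general by Strauss \cite{Strauss81}. Blow-up for
$p<p_c$ is proved in \cite{Sideris}, and existence for $p>p_c$ in
\cite{GLS}, \cite{Tataru}. Exterior domains were treated in
\cite{DMSZ}, \cite{HMSSZ}, asymptotically Euclidean manifolds in
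\cite{SoWa}, \cite{WaYu}, and slowly rotating Kerr black holes in
\cite{LMSTW}. From \cite{LMSTW} and \cite{MW} we take the overall plan:
\eqref{H2} is used on a large ball, and a weighted Strichartz estimate of
the type introduced in \cite{FaWa}, \cite{HMSSZ} is used outside it.

The difficulty is that this estimate lives at the regularity $\dot H^s$
with $0<s<1/2$. The closest predecessor of our argument is
\cite[Section 3]{LMSTW}, where, following \cite{WaYu}, the Morawetz
estimate is interpolated with its dual. (See also
\cite[Proposition 3.7]{Wang20} for this use of duality.) There the data
vanish near infinity, and the commutators with vector fields decay fast
enough to be treated as forcing terms. Both features are lost in the
setting of Theorem~\ref{thm-intro}. The proof in \cite{MW} therefore
appeals to the frequency localized energy estimates of Metcalfe and
Tataru \cite{MetTa}, together with embedding, multiplication and
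interpolation lemmas for the spaces in which they are stated. The same
estimates underlie \cite{Wang17}. A recent approach of Adamson, Metcalfe
and Wang \cite{AMW} avoids weighted Strichartz estimates by means of
$r^p$ weights, ghost weights and the scaling vector field. It concerns
the flat three dimensional operator with a damping term and compactly
supported data, and so does not give Theorem~\ref{thm-intro}.

Three observations let us do without \cite{MetTa} and shorten the rest
of the proof.
\begin{enumerate}
\item The commutators do not have to be estimated. They can be made part
of the operator, and the resulting system lies in a class that is closed
under adjoints (Lemma~\ref{lem-comm}). One multiplier identity then
gives estimates at both regularities $\dot H^1$ and $L^2$, for arbitrary
data.
\item The solution does not have to be localized in frequency. We split
only the data and the forcing term. For each piece, the two estimates
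and H\"older's inequality give the weighted Strichartz bound with a
summable gain (Proposition~\ref{prop-small}). This is an explicit form
of real interpolation, and no projection is ever commuted with the
equation.
\item On spherical shells of unit width, the solution is controlled in
$L^q$ and the forcing term is needed in $L^1$ \emph{of the same
measure}. The nonlinear estimates, inside and outside the ball, thus
reduce to Sobolev embedding on one shell (Lemma~\ref{lem-nonlin}).
\end{enumerate}
We quote only textbook facts: the inequalities of Hardy, Sobolev and
Gagliardo--Nirenberg, interpolation of the spaces $\dot H^\tau$, and
the local theory of linear wave equations.

\subsection{Notations}
We write $\pa=(\pt,\nabla)$, $\Omega_{ij}=x_i\pa_j-x_j\pa_i$,
$Y=\{\nabla,\Omega\}$ and $Z=\{\pa,\Omega\}$. The symbol $Z^\mu$
stands for a product of $|\mu|$ of these fields in any order, and
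$\|Z^{\le k}u\|=\sum_{|\mu|\le k}\|Z^\mu u\|$; likewise for $Y$, $\pa$
and $\nabla$. The spaces $L^\theta_\omega$ and $H^1_\omega$ are taken on
the unit sphere $\Sp^{n-1}$. For $\lambda\in2^\Z$, $\Pi_\lambda$ is the
Fourier projection onto $\{\lambda\le|\xi|<2\lambda\}$. We fix a smooth
radial function $0\le\psi\le1$ that vanishes for $r\le1$ and equals $1$
for $r\ge2$, and put $\psi_R(x)=\psi(x/R)$. Note that
$|\nabla\psi_R|\les\jx^{-1}$ uniformly for $R\ge1$. On an exterior
domain, the $\dot H^{s-1}$ norm is the infimum of the norms of all
extensions to $\R^n$.

\section{Localized energy estimates}\label{sec-LE}

Hypothesis 2 allows for trapping. It is known, for instance, outside
nontrapping obstacles and on Schwarzschild and slowly rotating Kerr
space-times; see \cite[Section 2]{MW} for these and other examples. Near
infinity we supplement it with two estimates for small perturbations of
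the flat operator.

Let $n\ge3$. On $\R_+\times\R^n$ consider
\[
L=\pa_\alpha h^{\alpha\beta}\pa_\beta+B^\alpha\pa_\alpha+C,
\]
acting on vector valued functions. The coefficients
$h^{\alpha\beta}=h^{\beta\alpha}$ are scalar, with two bounded
derivatives, while $B^\alpha$ and $C$ are matrices. We set
\[
\delta(L)=\|h-m\|_{\ell^0_1L^\infty_{t,x}}
+\|(\pa h,B)\|_{\ell^1_1L^\infty_{t,x}}
+\|(\pa_\alpha B^\alpha,C)\|_{\ell^2_1L^\infty_{t,x}} .
\]
Among the derivatives of $B$, only the distributional divergence
appears. This is enough for the adjoint
\[
L^*=\pa_\alpha h^{\alpha\beta}\pa_\beta-(B^\alpha)^T\pa_\alpha
+(C-\pa_\alpha B^\alpha)^T
\]
to satisfy $\delta(L^*)\les\delta(L)$.

When $\delta(L)$ is small, the Cauchy problem has finite speed of
propagation and is well posed for data in $H^1\times L^2$ and forcing in
$L^1_{t,\mathrm{loc}}L^2_x$. We call the resulting solutions, for which
$\pa^{\le1}w\in C_tL^2_x$, finite energy solutions. The integrations by
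parts below are justified for them in the usual way, by regularizing the
data and $\pa_\alpha h^{\alpha\beta}\pa_\beta w$. Define
\[
\|w\|_{E_0}=\|w\|_{L^\infty_tL^2_x}+\|w\|_{\ell_\infty^{-1/2}L^2_{t,x}},
\qquad
\|w\|_{E_1}=\|\pa w\|_{E_0}+\|\jx^{-1}w\|_{E_0}.
\]

\begin{lem}\label{lem-LE}
There is $\delta_0>0$ such that, if $\delta(L)\le\delta_0$, every finite
energy solution of $Lw=F+G$ satisfies
\begin{align}
\|w\|_{E_1}&\les\|\nabla w(0)\|_{L^2}+\|\pt w(0)\|_{L^2}
+\|F\|_{L^1_tL^2_x}+\|G\|_{\ell_1^{1/2}L^2_{t,x}},\label{E1}\\
\|w\|_{E_0}&\les\|w(0)\|_{L^2}+\|\pt w(0)\|_{\dot H^{-1}}
+\|F\|_{L^1_t\dot H^{-1}}+\|G\|_{\ell_1^{3/2}L^2_{t,x}}.\label{E0}
\end{align}
\end{lem}

The first bound is the estimate of Morawetz \cite{Mo}, and we prove it
with the multiplier of \cite{Sterbenz}, \cite{MetSo}. The second is its
dual.

\begin{proof}
We work on $[0,T]\times\R^n$, where the left sides are finite, and
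obtain constants independent of $T$. For $\rho\ge1$ let
\[
f=\frac r{r+\rho},\qquad V=4\pt+f\pa_r,\qquad\phi=\frac{n-1}{2(r+\rho)},
\]
\[
J^\alpha=h^{\alpha\beta}\pa_\beta w\cdot(Vw+\phi w)
-\tfrac12V^\alpha h^{\beta\gamma}\pa_\beta w\cdot\pa_\gamma w
-\tfrac12m^{\alpha\beta}\pa_\beta\phi\,|w|^2 .
\]
We have $\phi-\frac12\pa_\alpha V^\alpha=-\frac12f'$ and, uniformly in
$\rho$,
\[
|V^\alpha|+\jx(|\pa V^\alpha|+\phi)+\jx^2|\pa\phi|\les1 .
\]
With $e=|\pa w|+\jx^{-1}|w|$, the product rule therefore gives
\begin{equation}\label{div}
\pa_\alpha J^\alpha=Lw\cdot(Vw+\phi w)+Q+O(\eta e^2),
\end{equation}
where $\eta=\jx^{-1}|h-m|+|\pa h|+|B|+\jx|C|$ and
\[
Q=\frac{f'}2\bigl(|\pt w|^2+|\pa_rw|^2\bigr)
+\Bigl(\frac fr-\frac{f'}2\Bigr)\bigl(|\nabla w|^2-|\pa_rw|^2\bigr)
-\frac{\Delta\phi}2|w|^2 .
\]
Since
\[
\frac fr\ge f'=\frac\rho{(r+\rho)^2},\qquad
-\Delta\phi=\frac{n-1}2\cdot\frac{(n-3)r+(n-1)\rho}{r(r+\rho)^3},
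\]
$Q$ is nonnegative, and $Q\gtrsim\rho^{-1}|\pa w|^2+\rho^{-3}|w|^2$ for
$r\le2\rho$. Also
\[
-J^0=2|\pa w|^2+\pt w\cdot(f\pa_rw+\phi w)+O(\delta_0e^2).
\]
Hardy's inequality $\|w/r\|_{L^2}\le\frac2{n-2}\|\nabla w\|_{L^2}$ bounds
the integral of the middle term by $\frac32\|\pa w\|_{L^2}^2$ and shows
that $-\int J^0dx\approx\|e\|^2_{L^2}$. Now integrate \eqref{div} over
$[0,t]\times\R^n$, and take suprema over $t\le T$ and dyadic $\rho\ge1$.
As $\|\eta\|_{\ell^1_1L^\infty_{t,x}}\les\delta_0$, we find
\[
\|w\|_{E_1}^2\les\|\pa w(0)\|_{L^2}^2
+\bigl(\|F\|_{L^1_tL^2_x}+\|G\|_{\ell_1^{1/2}L^2_{t,x}}\bigr)\|w\|_{E_1}
+\delta_0\|w\|_{E_1}^2 .
\]
For small $\delta_0$ this is \eqref{E1}.

Next let $H\in C_c^\infty((0,T)\times\R^n)$, and solve $L^*v=H$ with zero
data at $t=T$. After decreasing $\delta_0$, we may apply \eqref{E1} to
$L^*$ backward in time, so that
\[
\|v\|_{E_1}\les\min\bigl(\|H\|_{L^1_tL^2_x},\|H\|_{\ell_1^{1/2}L^2_{t,x}}\bigr).
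\]
Green's formula\footnote{The trace of $B^0$ exists and inherits the
bound $|B^0|\les\jx^{-1}$, because the relation
$\pt B^0=\pa_\alpha B^\alpha-\pa_jB^j$ makes $B^0$ weak-$*$ continuous
in $t$.} reads
\begin{multline*}
\iint w\cdot H\,dx\,dt=\iint v\cdot(F+G)\,dx\,dt\\
+\int_{t=0}\Bigl(h^{0\beta}(v\cdot\pa_\beta w-w\cdot\pa_\beta v)
+v\cdot B^0w\Bigr)dx .
\end{multline*}
At $t=0$ we have $\|h^{0\beta}v\|_{\dot H^1}+\|\pa v\|_{L^2}
+\|(B^0)^Tv\|_{L^2}\les\|v\|_{E_1}$ and
$\|\nabla w\|_{\dot H^{-1}}\les\|w\|_{L^2}$. Hence $|\iint w\cdot H|$ is
bounded by $\|v\|_{E_1}$ times the right side of \eqref{E0}. Taking the
supremum over $H$ proves \eqref{E0}.
\end{proof}

\section{Sobolev-type estimates}\label{sec-Sob}

We collect three standard facts at fixed time. The first is a form of
the radial lemma of Strauss \cite{Strauss77}, with the trace estimate
that follows from it; compare \cite{FaWa}, \cite[Section 4]{Wang17}.

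\begin{lem}[Trace estimates]\label{lem-trace}
Let $n\ge3$. For $f\in H^1(\R^n)$ and $\lambda,r>0$,
\begin{equation}\label{radial}
r^{n/2}\|f(r\cd)\|_{L^2_\omega}\les
\min\bigl(\lambda r,(\lambda r)^{1/2}\bigr)
\bigl(\|f\|_{L^2}+\lambda^{-1}\|\nabla f\|_{L^2}\bigr).
\end{equation}
Moreover, for $0<s<1/2$,
\begin{equation}\label{trace}
\|F\|_{\dot H^{s-1}}\les\int_0^\infty r^{\frac n2-s}\|F(r\cd)\|_{L^2_\omega}\,dr
\les\|\jx F\|_{L^2}.
\end{equation}
\end{lem}

\begin{proof}
Integrate $\pa_rf$ and $\pa_r|f|^2$ from $r$ to $\infty$. The Schwarz
inequality gives
\[
\|f(r\cd)\|^2_{L^2_\omega}\les\min\bigl(r^{2-n}\|\nabla f\|^2_{L^2},\
r^{1-n}\|f\|_{L^2}\|\nabla f\|_{L^2}\bigr),
\]
and so \eqref{radial}. Applying \eqref{radial} to each $\Pi_\lambda f$,
we get
\[
r^{n/2}\|f(r\cd)\|_{L^2_\omega}\les
\sum_\lambda\lambda^{s-1}\min\bigl(\lambda r,(\lambda r)^{1/2}\bigr)
\|f\|_{\dot H^{1-s}}\les r^{1-s}\|f\|_{\dot H^{1-s}} .
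\]
The first inequality in \eqref{trace} is the dual of this, and the
second is the Schwarz inequality.
\end{proof}

\begin{lem}[Multipliers]\label{lem-mult}
Let $n\ge3$ and $|\tau|\le1$. If $|a|+\jx|\nabla a|\les1$, then
$\|af\|_{\dot H^\tau}\les\|f\|_{\dot H^\tau}$.
\end{lem}

\begin{proof}
Hardy's inequality gives the case $\tau=1$, duality gives $\tau=-1$, and
interpolation gives the rest.
\end{proof}

Given $R>\max(R_0,1)$, we divide $\Sigma$ into
\[
D_0=\Sigma\cap\{r<2R\},\qquad D_j=\{2R+j-1\le r<2R+j\},\quad j\ge1 .
\]
Let $\|f\|_{\theta,j}$ be the norm in $L^\theta(D_j)$, with respect to
$dx$ if $j=0$ and $dr\,d\omega$ if $j\ge1$. Such shells also appear in
the proofs of the weighted Sobolev estimates of \cite{LMSTW}, \cite{MW}.

\begin{lem}[Sobolev estimates on shells]\label{lem-shell}
Let $n\in\{3,4\}$ and $\theta>2$. Uniformly in $j\ge0$,
\[
\|f\|_{\infty,j}\les\|Y^{\le2}f\|_{\theta,j},\qquad
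\|f\|_{4,j}\les\|Y^{\le1}f\|_{\theta,j}.
\]
\end{lem}

\begin{proof}
Use $W^{2,\theta}\subset L^\infty$ and $W^{1,\theta}\subset L^4$ on $D_0$
and on $[0,1]\times\Sp^{n-1}$. The tangent spaces of the cylinder are
spanned by $\pa_r=\omega\cdot\nabla$ and the $\Omega_{ij}$.
\end{proof}

\section{Weighted Strichartz estimates}\label{sec-Str}

In this section $n\ge3$, and the exponents $2<q<\infty$, $\theta\ge2$ and
$s$ satisfy
\begin{equation}\label{exponents}
s_0:=\frac12-\frac1q+\sigma<s<\frac12,\qquad
\sigma:=(n-1)\Bigl(\frac12-\frac1\theta\Bigr).
\end{equation}
The weighted Strichartz norm is
\[
\|w\|_W=\Bigl(\int_0^\infty\!\!\int_1^\infty r^{q(\frac n2-s)-2}\,
\|w(t,r\cd)\|^q_{L^\theta_\omega}\,dr\,dt\Bigr)^{1/q}.
\]
Equivalently, it is the $L^q_tL^q_rL^\theta_\omega$ norm of
$r^{\frac n2-\frac{n+1}q-s}w$ on $\{r\ge1\}$, with radial measure
$r^{n-1}dr$. For solutions, forcing terms and data we use
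\begin{align*}
\|u\|_{X_k}&=\|\psi_RZ^{\le k}u\|_W
+\|\pa^{\le k}u\|_{\ell_\infty^{-3/2}L^2_{t,x}}
+\|\pa^{\le k}\pa u\|_{L^\infty_tL^2_x},\\
\|F\|_{N_k}&=\|\psi_RZ^{\le k}F\|_{L^1_t\dot H^{s-1}}+\|Z^{\le k}F\|_{L^1_tL^2_x},\\
\|(u_0,u_1)\|_{\HH}&=\|Y^{\le2}\nabla^{\le1}u_0\|_{L^2}
+\|\nabla^{\le2}u_1\|_{L^2}+\|Y^{\le2}u_1\|_{\dot H^{s-1}} .
\end{align*}
The first and third of these are the norms of \cite[Theorem 5.1]{MW}.
Our main linear estimate is the following.

\begin{thm}\label{thm-lin}
Assume \eqref{H1}, \eqref{H1.1}, \eqref{H1.2} and \eqref{H2}, and let $R$
be sufficiently large. Then the solution of $Pu=F$ with data $(u_0,u_1)$
satisfies
\begin{equation}\label{lin2}
\|u\|_{X_2}\les\|(u_0,u_1)\|_\HH+\|F\|_{N_2}.
\end{equation}
If the data vanish, then also $\|u\|_{X_0}\les\|F\|_{N_0}$.
\end{thm}

We first treat the operators of Section~\ref{sec-LE}.

\begin{prop}\label{prop-small}
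Let $\delta(L)\le\delta_0$. If $\pa^{\le1}w\in C_tL^2_{\mathrm{loc}}$ and
$Lw=F+G$ with $F\in L^1_tL^2_x$, then
\begin{equation}\label{small}
\|w\|_W\les\|w(0)\|_{\dot H^s}+\|\pt w(0)\|_{\dot H^{s-1}}
+\|F\|_{L^1_t\dot H^{s-1}}+\|G\|_{\ell_1^{3/2}L^2_{t,x}} .
\end{equation}
\end{prop}

\begin{proof}
We may assume that $w$ has finite energy. Otherwise, multiply the data
by $1-\psi_\rho$ and let $\rho\to\infty$, using Lemma~\ref{lem-mult} and
finite speed of propagation.

Let $w_\lambda$ solve
$Lw_\lambda=\Pi_\lambda F+\mathbf 1_{\lambda=1}G$ with data
$\Pi_\lambda w(0)$, $\Pi_\lambda\pt w(0)$. Then $w=\sum_\lambda w_\lambda$
in $C([0,T];H^1)$ for every $T$. Put
\begin{multline*}
A_\lambda=\|\Pi_\lambda w(0)\|_{L^2}+\lambda^{-1}\|\Pi_\lambda\pt w(0)\|_{L^2}\\
+\lambda^{-1}\|\Pi_\lambda F\|_{L^1_tL^2_x}
+\mathbf 1_{\lambda=1}\|G\|_{\ell_1^{3/2}L^2_{t,x}} .
\end{multline*}
By Plancherel's theorem and Minkowski's inequality,
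$\|\lambda^sA_\lambda\|_{\ell^2}$ is bounded by the right side of
\eqref{small}. Although $w_\lambda$ need not be localized in frequency,
Lemma~\ref{lem-LE} gives
\begin{equation}\label{piece}
\|w_\lambda\|_{E_0}+\lambda^{-1}\|w_\lambda\|_{E_1}\les A_\lambda .
\end{equation}

Fix $\lambda$ with $A_\lambda\ne0$ and a dyadic $\rho\ge1$. Set
$z=\lambda\rho$ and $f=\rho^{n/2}w_\lambda/A_\lambda$. On the region
$t\ge0$, $\rho\le r\le2\rho$, the bounds \eqref{piece} and \eqref{radial}
yield
\begin{gather*}
\sup_{t,r}\|f\|_{L^2_\omega}\les\min(z,z^{1/2}),\\
\iint\|f\|^2_{L^2_\omega}\frac{dr\,dt}{\rho^2}\les\min(z,1)^2,\qquad
\iint\|f\|^2_{H^1_\omega}\frac{dr\,dt}{\rho^2}\les z^2 ,
\end{gather*}
where the last bound uses $|\Omega w_\lambda|\les r|\nabla w_\lambda|$.
The Gagliardo--Nirenberg inequality on the sphere can be written as
\[
\|f\|^q_{L^\theta_\omega}\les\|f\|_{L^2_\omega}^{q-2}\cdot
\|f\|_{L^2_\omega}^{2-q\sigma}\cdot\|f\|_{H^1_\omega}^{q\sigma},
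\]
and $q\sigma<1$ by \eqref{exponents}. So H\"older's inequality gives
\[
\iint\|f\|^q_{L^\theta_\omega}\frac{dr\,dt}{\rho^2}
\les\min(z,z^{1/2})^{q-2}\min(z,1)^{2-q\sigma}z^{q\sigma}
=\min(z,z^{s_0})^q .
\]
In terms of $w_\lambda$, this says that
\[
\|\mathbf 1_{\{\rho\le r\le2\rho\}}w_\lambda\|_W\les
\lambda^sA_\lambda\min\bigl((\lambda\rho)^{1-s},(\lambda\rho)^{s_0-s}\bigr).
\]
Because $s_0<s<1$, the last factor is summable over dyadic values of
$\lambda\rho$. Summing in $\lambda$, taking the $\ell^q$ norm in $\rho$,
and using Young's inequality, we conclude that
$\|w\|_W\les\|\lambda^sA_\lambda\|_{\ell^q}\le\|\lambda^sA_\lambda\|_{\ell^2}$.
\end{proof}

We next show that commuting $P$ with the vector fields leads to an
operator of this kind. Fix $R_*>\max(R_1,1)$ so large that $g$ and
$m+g_0$ are close to $m$ for $r>R_*$. We write $a\in S^l_N$ if
\[
\|\mathbf 1_{\{r>R_*\}}\pa^\mu a\|_{\ell_1^{l+|\mu|}L^\infty_{t,x}}<\infty,
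\qquad|\mu|\le N .
\]
Thus $\pa$ maps $S^l_N$ to $S^{l+1}_{N-1}$, and $Z$ maps $S^l_N$ to
$S^l_{N-1}$.

\begin{lem}\label{lem-comm}
There are matrices $B^\alpha\in S^1_0$ and $C\in S^2_0$, with
$\pa_\alpha B^\alpha\in S^2_0$, such that for $u\in H^3_{\mathrm{loc}}$ the
vector $U=(Z^\mu u)_{|\mu|\le2}$ satisfies
\[
\pa_\alpha g^{\alpha\beta}\pa_\beta U+B^\alpha\pa_\alpha U+CU
=(Z^\mu Pu)_{|\mu|\le2},\qquad r>R_* .
\]
\end{lem}

\begin{proof}
Call an expression \emph{admissible} if it is a sum of terms
$\Gamma Z^\nu u$ and $a'Z^\nu u$ with $|\nu|\le2$, where $a'\in S^2_0$
and $\Gamma$ is a vector field with coefficients in $S^1_0$ and
divergence in $S^2_0$. For example, $\Gamma=a\pa_\alpha$ is allowed when
$a\in S^1_1$. The lower order terms of $PZ^\mu u$ are admissible, so it
suffices to show the same for $[P,Z^\mu]u$.

Let $P_0=\pa_\alpha((m+g_0)^{-1})^{\alpha\beta}\pa_\beta$. This operator
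commutes with rotations, so $[P,\Omega]=[P-P_0,\Omega]$. By \eqref{H1.1},
\[
\pa(g^{-1})\in S^1_2,\qquad
g^{-1}-(m+g_0)^{-1}=-g^{-1}g_1(m+g_0)^{-1}\in S^1_3 .
\]
Together with \eqref{H1.2}, this shows that for each single field $Z$
the commutator $[P,Z]$ is a sum of operators
\[
a\,\pa_\alpha Z^\nu\quad(a\in S^1_1,\ |\nu|\le1)
\qquad\text{and}\qquad a'\quad(a'\in S^2_1).
\]
This settles the case $|\mu|=1$. In
$[P,Z_1Z_2]u=[P,Z_1]Z_2u+Z_1[P,Z_2]u$, the only terms that are not
visibly admissible are $(Z_1a)\pa_\alpha v$, where $a\in S^1_1$,
$v=Z^\nu u$ and $|\nu|\le1$. We write them as
\[
(Z_1a)\pa_\alpha v=\Gamma v+(\pa_\alpha a)Z_1v,\qquad
\Gamma=(Z_1a)\pa_\alpha-(\pa_\alpha a)Z_1 .
\]
Here $\pa_\alpha a\in S^2_0$, and the coefficients of $\Gamma$ are in
$S^1_0$. Since $Z_1$ is divergence free, the second derivatives of $a$
cancel in $\operatorname{div}\Gamma=[\pa_\alpha,Z_1]a$, which therefore
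lies in $S^2_0$.
\end{proof}

The cancellation in the last step is what allows us to use only two
derivatives of $b$, as in \eqref{H1.2}.

\begin{proof}[Proof of Theorem \ref{thm-lin}]
Let $L$ be the operator of Lemma~\ref{lem-comm} with
$g^{\alpha\beta}-m^{\alpha\beta}$, $B^\alpha$ and $C$ multiplied by
$\psi_{R/2}$. Then $\delta(L)$ is bounded by the tail of a convergent
series, so $\delta(L)\le\delta_0$ for large $R>2R_*$. Fix such an $R$;
constants may now depend on it. Denote the right side of \eqref{lin2} by
$\mathcal A$.

By \eqref{H2}, the last two terms of $\|u\|_{X_2}$ are $O(\mathcal A)$.
The vector $w=\psi_RU$ solves
\[
Lw=(\psi_RZ^\mu F)_{|\mu|\le2}+G,\qquad
|G|=|[L,\psi_R]U|\les\mathbf 1_{\{R\le r\le2R\}}|\pa^{\le3}u| .
\]
Since $\chi$ vanishes on this annulus, \eqref{H2} also gives
$\|G\|_{\ell_1^{3/2}L^2_{t,x}}\les\mathcal A$. Thus \eqref{lin2} follows
from Proposition~\ref{prop-small} once we know that
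\begin{equation}\label{data-w}
\|w(0)\|_{\dot H^s}+\|\pt w(0)\|_{\dot H^{s-1}}
\approx\|\pa w(0)\|_{\dot H^{s-1}}\les\mathcal A .
\end{equation}
(No additive constant is lost in the first step, as each component of
$w(0)$ lies in $L^2$ or in $\dot H^{s-1}$.)

To prove \eqref{data-w} we use the equation to remove time derivatives.
The term $(\nabla\psi_R)U(0)$ has compact support and $L^2$ norm
$O(\mathcal A)$, so it is covered by \eqref{trace}. With the abbreviation
$[f]=\|\psi_Rf(0)\|_{\dot H^{s-1}}$, it remains to bound
\[
[\pa Z^{\le2}u]\les[\pa Y^{\le2}u]+[\pt^2Y^{\le1}u]+[\pt^3u].
\]
By Lemma~\ref{lem-mult},
\[
[\pa Y^{\le2}u]\les\|\psi_{R/2}Y^{\le2}u_0\|_{H^1}
+\|Y^{\le2}u_1\|_{\dot H^{s-1}}\les\mathcal A .
\]
For $r>R_*$, dividing the equation by $g^{00}$ gives
\begin{equation}\label{solve}
\pt^2u=a^{\alpha j}\pa_\alpha\pa_ju+a^\alpha\pa_\alpha u+aF+a'u,
\end{equation}
with $a^{\alpha j},a^\alpha,a\in\R+S^0_2$ and $a'\in S^2_2$.
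Lemma~\ref{lem-mult} applies to the first three coefficients and to their
first $Z$ derivatives, once they are multiplied by $\psi_{R/2}$.
Furthermore, \eqref{trace} and the fundamental theorem of calculus in $t$
give, respectively,
\[
[Z^{\le1}(a'u)]\les\|\pa^{\le1}u(0)\|_{L^2}\les\mathcal A,\qquad
[Z^{\le1}F]\les\|F\|_{N_2}\le\mathcal A .
\]
Applying $Y^{\le1}$ to \eqref{solve} therefore yields
$[\pt^2Y^{\le1}u]\les[\pa Y^{\le2}u]+\mathcal A$, and applying $\pt$
yields $[\pt^3u]\les[\pt^2Y^{\le1}u]+[\pa Y^{\le2}u]+\mathcal A$. This
proves \eqref{data-w}, and with it \eqref{lin2}.

The $X_0$ estimate is obtained in the same way, with $U=u$ and with $P$
in place of the system. In that case $w$ has zero data.
\end{proof}

\section{Small data global existence}\label{sec-GE}

We can now state and prove the precise form of Theorem~\ref{thm-intro},
which is \cite[Theorem 5.1]{MW}. Given $p>p_c$, choose any $q\le p$ with
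$p_c<q<1+\frac4{n-1}$; in particular $q=p$ is allowed when $p$ lies in
this interval. Set
\[
\kappa=\frac2{q-1},\qquad s=\frac n2-\kappa .
\]
The two bounds on $q$ say exactly that $\frac12-\frac1q<s<\frac12$, and
$q>p_c\ge2$ when $n\le4$. Fix any $\theta>2$ with
\begin{equation}\label{theta}
(n-1)\Bigl(\frac12-\frac1\theta\Bigr)<
\min\Bigl(s-\frac12+\frac1q,\ \frac12-\frac1q\Bigr).
\end{equation}
Then $\theta<q$, and \eqref{exponents} holds.

\begin{thm}\label{thm-main}
Suppose that $n\in\{3,4\}$, that $p>p_c$, and that \eqref{H1},
\eqref{H1.1}, \eqref{H1.2}, \eqref{H2} hold. Take $q,s,\theta$ as above
and $R$ as in Theorem~\ref{thm-lin}. There is $\ep_0>0$ such that whenever
\[
\|Y^{\le2}\nabla^{\le1}u_0\|_{L^2}+\|\nabla^{\le2}u_1\|_{L^2}
+\|Y^{\le2}u_1\|_{\dot H^{s-1}}\le\ep<\ep_0,
\]
the problem \eqref{main.eq} has a global solution with
$\|u\|_{X_2}\les\ep$.
\end{thm}

It remains to estimate the nonlinearity.

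\begin{lem}\label{lem-nonlin}
If $u,v\in C_tL^2_x$ are sufficiently small in $X_2$, then
\begin{align*}
\|F_p(u)\|_{N_2}&\les\|u\|_{X_2}^q,\\
\|F_p(u)-F_p(v)\|_{N_0}&\les\bigl(\|u\|_{X_2}+\|v\|_{X_2}\bigr)^{q-1}\|u-v\|_{X_0}.
\end{align*}
\end{lem}

\begin{proof}
For functions of the time $t$ and the shell index $j$, let
\[
\int f\,d\mm=\sum_{j\ge0}(1+j)^\kappa\int_0^\infty f(t,j)\,dt .
\]
We claim that, for $k=0,2$,
\begin{equation}\label{shells}
\|F\|_{N_k}\les\int\|Z^{\le k}F\|_{2,j}\,d\mm,\qquad
\int\|Z^{\le k}u\|_{\theta,j}^q\,d\mm\les\|u\|_{X_k}^q .
\end{equation}
In the first bound, the $L^1_t\dot H^{s-1}$ part follows from
\eqref{trace} and the Schwarz inequality on each shell, and the
$L^1_tL^2_x$ part from $\kappa>\frac{n-1}2$. For the second, note that the
weight in $\|\cd\|_W^q$ is $r^{q\kappa-2}=r^\kappa$. The terms with
$j\ge1$ are thus handled by H\"older's inequality in $r$, as $\theta<q$.
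On $D_0$ the fields $Z$ have bounded coefficients. Since \eqref{theta}
implies $\frac1\theta\ge\frac2q\cdot\frac12+(1-\frac2q)\frac{n-2}{2n}$,
the inequalities of H\"older and Sobolev give, for $f\in H^1(\Sigma)$,
\[
\|f\|_{\theta,0}^q\les\|f\|_{L^2(D_0)}^2\|f\|_{L^{2n/(n-2)}(\Sigma)}^{q-2}
\les\|f\|_{L^2(D_0)}^2\|\nabla f\|_{L^2(\Sigma)}^{q-2}.
\]
Taking $f=\pa^\mu u(t)$ with $|\mu|\le k$ and integrating in $t$ finishes
the proof of \eqref{shells}.

By Sobolev embedding,
$\|u(t)\|_{L^\infty}\les\|\nabla^{\le2}u(t)\|_{L^{2n/(n-2)}}\les\|u\|_{X_2}$,
and similarly for $v$. So \eqref{Fp} applies, and we may lower $p$ to $q$
on its right side. Consequently
\begin{gather*}
|Z^{\le2}F_p(u)|\les|u|^{q-1}|Z^{\le2}u|+|u|^{q-2}|Z^{\le1}u|^2,\\
|F_p(u)-F_p(v)|\les(|u|+|v|)^{q-1}|u-v| .
\end{gather*}
For each $t$ and $j$, Lemma~\ref{lem-shell} then gives
\begin{gather*}
\|Z^{\le2}F_p(u)\|_{2,j}\les\|Z^{\le2}u\|_{\theta,j}^q,\\
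\|F_p(u)-F_p(v)\|_{2,j}\les
\bigl(\|Z^{\le2}u\|_{\theta,j}+\|Z^{\le2}v\|_{\theta,j}\bigr)^{q-1}\|u-v\|_{\theta,j}.
\end{gather*}
We integrate against $d\mm$ and apply H\"older's inequality and
\eqref{shells}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $u^{(0)}=0$, and let $u^{(l+1)}$ solve $Pu^{(l+1)}=F_p(u^{(l)})$ with
data $(u_0,u_1)$. As long as $u^{(l)}$ is small in $X_2$,
Theorem~\ref{thm-lin} and Lemma~\ref{lem-nonlin} give
\[
\|u^{(l+1)}\|_{X_2}\le C_0\ep+C_0\|u^{(l)}\|_{X_2}^q .
\]
If $\ep_0$ is small, induction shows that $\|u^{(l)}\|_{X_2}\le2C_0\ep$
for all $l$. For $l\ge1$ the difference $u^{(l+1)}-u^{(l)}$ has zero data,
so the same two results give
\[
\|u^{(l+1)}-u^{(l)}\|_{X_0}\les\ep^{q-1}\|u^{(l)}-u^{(l-1)}\|_{X_0}.
\]
Hence $u^{(l)}$ converges in $X_0$ to some $u$ with data $(u_0,u_1)$, and
$\|u\|_{X_2}\le2C_0\ep$ by weak lower semicontinuity. Finally,
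$F_p(u^{(l)})\to F_p(u)$ in $L^1_tL^2_x$ by Lemma~\ref{lem-nonlin}, so
$u$ solves \eqref{main.eq}.
\end{proof}

\end{document}
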